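\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\II}{\mathbb I}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Scal}{\mathcal S}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ii}{\mathrm i}
\def\hat{\widehat}
\def\tilde{\widetilde}
\def\epsilon{\varepsilon}

\begin{document}

\title{Polynomial Time Estimation in Additive Models with an Unknown Link:\\
Sharp Rates and a Computational Phase Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An additive model with an unknown link can be estimated at a univariate rate, but the estimators known to do so solve a nonconvex problem. We ask what can be done in polynomial time. For a link of smoothness $\gamma\ge1$ and $d$ components of smoothness $\alpha\ge\gamma$, we identify the rate $n^{-2\gamma/(2\gamma+d_*)}$, where
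$$
d_*=\max\left\{1,\ \min\left\{{d\over2},\ {1\over2}+{2d-1\over2\alpha}\right\}\right\}.
$$
No estimator of low degree has a better exponent. A polynomial time estimator attains it for every $\alpha\ge2$ once $d$ is large enough, and in every dimension if the link is Lipschitz and $\alpha\ge3$. In particular, for a Lipschitz link and $d\ge3$ there is a phase transition at $\alpha=2d-1$. From this smoothness on, the minimax rate is attained in polynomial time up to logarithms. Below it, every low degree estimator loses a power of $n$.
\end{abstract}

\section{Introduction}

Structural assumptions are the usual remedy for the curse of dimensionality. A function of $d$ variables with smoothness $\gamma$ can only be estimated with squared error $n^{-2\gamma/(2\gamma+d)}$ (Stone, 1982), whereas an additive function can be estimated as if $d$ were one (Stone, 1985). Yuan and Zhou (2016) showed that, under approximate sparsity, the univariate rate persists for $d$ far larger than $n$, and they located the phase transition at which it is lost. Their rates are also attained by convex programming (Tan and Zhang, 2019).

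Additivity, however, holds on one particular scale, and that scale is seldom known. Let $(X_i,Y_i)$, $i=1,\ldots,n$, be independent observations from
\begin{equation}
\label{eq:model}
Y=f(X)+\xi,\qquad f(x)=g\big(f_1(x_1)+\cdots+f_d(x_d)\big),
\end{equation}
where $X$ is uniform on $[0,1]^d$ and $\xi$ is an independent standard normal variable. The link $g$ and the components $f_j$ are all unknown. They belong to H\"older balls of orders $\gamma$ and $\alpha$ respectively, where $1\le\gamma\le\alpha$. We denote the resulting class by $\Fcal$ and regard $d$ as fixed.

Statistically the link costs little. The $\delta$-entropy of $\Fcal$ is of order $\delta^{-1/\gamma}$, so the minimax rate is $n^{-2\gamma/(2\gamma+1)}$ in every dimension; see Horowitz and Mammen (2007). Model (\ref{eq:model}) is also the simplest of the compositional models used to explain the success of deep neural networks (Bauer and Kohler, 2019; Schmidt-Hieber, 2020). These results all concern a near global minimizer of a nonconvex criterion, and exhaustive search for one takes time exponential in a power of $n$. Tractable methods have been developed under further assumptions, such as a monotone link or an index of special form (Horowitz, 2001; Kakade et al., 2011; Wu and Maggioni, 2026). This leaves open how much of the promised dimension reduction can be computed.

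Our answer is the rate
\begin{equation}
\label{eq:rate}
n^{-{2\gamma\over2\gamma+d_*}},\qquad
d_*=\max\left\{1,\ \min\left\{{d\over2},\ {1\over2}+{2d-1\over2\alpha}\right\}\right\}.
\end{equation}
For $d\ge3$ the effective dimension $d_*$ passes through three phases:
$$
d_*=\begin{cases}
1,&\alpha\ge2d-1,\\[2pt]
{1\over2}+{2d-1\over2\alpha},&2+{1\over d-1}\le\alpha\le2d-1,\\[2pt]
{d\over2},&\alpha\le2+{1\over d-1}.
\end{cases}
$$
The smoothness $\alpha$ of the components plays no role in the minimax rate, yet it decides whether that rate is within reach.

We prove that (\ref{eq:rate}) is a lower bound, for all values of the parameters, for estimators of low degree. We then construct polynomial time estimators that attain it for each $\alpha\ge2$ and all large $d$, and for all $d$ when $\gamma=1$ and $\alpha\ge3$. For example, take the classical case $\alpha=\gamma=2$ with $d\ge10$. The minimax rate is $n^{-4/5}$, the rate that ignores the structure is $n^{-4/(4+d)}$, and our two bounds meet at
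$$
n^{-{8\over8+d}}.
$$

The upper bounds are unconditional. The lower bound is a theorem about a restricted class of estimators, which is the standard proxy for polynomial time in noisy problems (Hopkins, 2018; Schramm and Wein, 2022). It is not a bound for all polynomial time algorithms, and the proxy is known to fail on some algebraically structured problems (see, e.g., B\l asiok et al., 2026). The word ``sharp'' is meant in this sense throughout.

The paper draws on several earlier ideas. The exponent $d/2$ is the one familiar from tensor PCA and noisy tensor completion (Richard and Montanari, 2014; Barak and Moitra, 2016; Bresler and Harbuzova, 2026). Smoothing along locally guessed level sets was used for composite functions by Juditsky, Lepski and Tsybakov (2009). Our estimator also matches distant parts of the domain, as nonlocal means does (Buades, Coll and Morel, 2005). It finds the matches by a convex program built from the data themselves, in the spirit of Juditsky and Nemirovski (2009). The lower bound uses local nondeterminism (Berman, 1973) and the Jensen argument of Schramm and Wein (2022).

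Section \ref{sec:prep} records two facts about the local structure of the model. The main results are stated in Section \ref{sec:main} and proved in Section \ref{sec:proof}.

\section{Local Structure of the Model}
\label{sec:prep}

Constants $c,C$ may depend on $d,\alpha,\gamma$ and the radius $B$ introduced below, and $n$ is taken large. We write $a\lesssim b$ if $a\le C(\log n)^Cb$. The norm $\|\cdot\|$ is the $L_2$ norm under the design distribution, unless another measure is indicated.

\subsection{H\"older balls and local spaces}

For a univariate function $u$ and an integer $0\le s<\alpha$, let $|u|_s=\sup|u^{(s)}|$. Let $|u|_\alpha$ be the H\"older constant of order $\alpha-\lceil\alpha\rceil+1$ of $u^{(\lceil\alpha\rceil-1)}$. The ball $\Hcal^\alpha$ consists of the functions for which all these seminorms are at most a fixed $B>0$. In (\ref{eq:model}) we assume $f_j\in\Hcal^\alpha$ on $[0,1]$ and $g\in\Hcal^\gamma$ on $\RR$, and we write $h(x)=\sum_jf_j(x_j)$.

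Let $m\le n$ and $1/\ell$ be powers of two with $1/m\le\ell\le1$. Let $\Scal_l$ be the space of piecewise polynomials of degree less than $\alpha$ with knots $\ell2^{-l}\ZZ$, not necessarily continuous. Consider a dyadic cube $c$ of side $\ell$ and $P(x)=\sum_jP_j(x_j)$ with $|P_j'|\le C$ on $c$. Define a space of functions on $c$ by
\begin{equation}
\label{eq:V}
V(c,P)={\rm span}\Big\{u_0(P(x))\prod_{j=1}^du_j(x_j):\ u_j\in\Scal_{l_j},\ \sum_{j=0}^dl_j\le\log_2(m\ell)\Big\}.
\end{equation}
This is a hyperbolic cross in the sense of Smolyak (1963). The range of $P$ on $c$ has length at most $C\ell$, so $\dim V(c,P)\lesssim m\ell$.

\begin{lemma}
\label{le:approx}
Suppose that on the sides of $c$ the functions $\Delta_j=f_j-P_j$ satisfy
$$
|\Delta_j|_s\le C\min\{1,m^{-1}\ell^{-s}\},\qquad s=0,1,\ldots,\lceil\alpha\rceil-1\ {\rm and}\ s=\alpha.
$$
Then for every $g\in\Hcal^\gamma$ there is $v\in V(c,P)$ with $\sup_c|g\circ h-v|\lesssim m^{-\gamma}$.
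\end{lemma}

\subsection{Level sets of additive polynomials}

We shall compare level sets in different cubes, and need their sizes to vary regularly. A dyadic interval of integers is a set $\{i2^s,\ldots,(i+1)2^s-1\}$.

\begin{lemma}
\label{le:level}
Let $n\le Q\le2n$, $cn^{-1/2}\le\delta\le1$ and $a\le d$. For $j\le a$, let $P_j$ be a polynomial of degree less than $\alpha$ with $|P_j'|\le C$ on an interval $J_j\subset[0,1]$. Let $w(b)$ be the number of points of $(\ZZ/Q)^a$ in $\prod_jJ_j$ at which
$$
\sum_j\lfloor P_j(x_j)/\delta\rfloor=b.
$$
Then $\{b:w(b)>0\}$ is a disjoint union of $\lesssim1$ dyadic intervals $I$, on each of which $\max_Iw\le C\min_Iw$.
\end{lemma}

The proofs of the two lemmas are in the appendices.

\section{Main Results}
\label{sec:main}

We say that an estimator has {\it degree} at most $D$ if
$$
\tilde f(x)=\sum_{S\subset\{1,\ldots,n\},\,|S|\le D}\phi_S\big(x,X_1,\ldots,X_n,(Y_i)_{i\in S}\big),
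$$
where the $\phi_S$ are measurable and locally square integrable in the responses. This is the coordinate degree of Hopkins (2018) and Kunisky (2025). Linear smoothers have degree one. The class contains all $U$-statistics of order $D$, and all polynomials of degree $D$ in the responses with arbitrary dependence on the design. We begin with the lower bound.

\begin{theorem}
\label{th:lower}
Let $1\le\gamma\le\alpha$, $d\ge1$ and $0<t<d_*$. There are $\kappa,c>0$ such that, for all large $n$, every estimator of degree at most $n^\kappa$ satisfies
$$
\sup_{f\in\Fcal}\EE\|\tilde f-f\|^2\ge cn^{-{2\gamma\over2\gamma+t}}.
$$
\end{theorem}

By a polynomial time estimator we mean one that reads $O(\log n)$ bits of each observation and returns a step function after at most $n^C$ bit operations.

\begin{theorem}
\label{th:upper}
Let $1\le\gamma\le\alpha$. There is a polynomial time estimator with
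$$
\sup_{f\in\Fcal}\EE\|\hat f-f\|^2\le C(\log n)^Cn^{-{2\gamma\over2\gamma+t}}
$$
for each of the following values of $t$:
\begin{enumerate}
\item[(a)] $t=\max\left\{1,{1\over2}+{\gamma(2d-1)\over2\alpha}\right\}$, for any $d$;
\item[(b)] $t={1\over2}+{2d-1\over2\alpha}$, provided that $d\ge\lceil\gamma\rceil\lceil(3\alpha-1)/2\rceil$;
\item[(c)] $t={d\over2}$, provided that $\gamma\le2\le\alpha$ and $d\ge4\lceil\gamma\rceil+2$.
\end{enumerate}
\end{theorem}

Comparing the exponents gives the following.

\begin{corollary}
The exponent in (\ref{eq:rate}) is attained in polynomial time, and cannot be improved by estimators of degree $n^{o(1)}$, in each of these cases:
\begin{enumerate}
\item[(i)] $\alpha\ge2$, $1\le\gamma\le\alpha$ and $d\ge d_0(\alpha,\gamma)$. One may take $d_0=10$ if $\alpha=2$, and $d_0=\lceil\gamma\rceil\lceil(3\alpha-1)/2\rceil$ if $\alpha\ge3$.
\item[(ii)] $\gamma=1$, $\alpha\ge3$ and $d$ is arbitrary.
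\end{enumerate}
Moreover, for $d\ge3$, the minimax exponent is attained in polynomial time if $\alpha\ge\gamma(2d-1)$, and by no estimator of degree $n^{o(1)}$ if $\alpha<2d-1$. For a Lipschitz link the two thresholds coincide.
\end{corollary}

A heuristic count explains the form of $d_*$. Consider a link that oscillates at frequency $m$ with amplitude $m^{-\gamma}$. On each of the $N^d$ cubes of side $1/N=m^{-1/\alpha}$, the index $h$ is a polynomial up to an error $1/m$, and all such polynomials can be enumerated. Each cube then sees $R=m/N$ free values of the link. Estimating these values costs $R/n$ per cube, but testing whether two cubes see the same values costs only $\sqrt R/n$. Matching cubes can be averaged, so the total error should be
$$
m^{-2\gamma}+{m+N^d\sqrt R\over n}.
$$
The term $N^d\sqrt R$ is at most $m$ exactly when $\alpha\ge2d-1$. A second option is to start from a test on the whole domain, which costs $\sqrt{m^d}/n$, and to refine its outcome scale by scale. Theorem \ref{th:lower} says that low degree estimators have no third option.

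We do not have matching bounds for $\alpha<2$, nor for all parameters when $d$ is small. The exponent of the running time depends on $d$, $\alpha$ and $\gamma$, and the estimators are not intended for practical use.

\section{Proofs}
\label{sec:proof}

\subsection{Lower bounds}

If $d_*=1$, take $f_1$ linear and the other components zero, and apply the univariate lower bound of Stone (1982). Assume therefore that $d_*>1$. Put $m=n^{1/(2\gamma+t)}$ and $N=m^{1/\alpha}$, so that
\begin{equation}
\label{eq:dstar}
m^{1-2d_*}=\max\{m^{1-d},N^{1-2d}\}.
\end{equation}
Let $\eta>0$ be small. Constants may depend on $\eta$, except for the $C$ in exponents of the form $m^{C\eta}$.

\paragraph{Step 1. The prior.}
Fix $\varphi\in C^{\lceil\alpha\rceil}(\RR)$ that is supported on $[-1,4]$, is a polynomial between consecutive integers, and satisfies
$$
\varphi=1\ {\rm on}\ [0,1],\qquad\varphi'=1\ {\rm on}\ [2,3].
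$$
Such a function exists by Hermite interpolation. Let $K=2^J$ be the largest power of two with $K^\alpha\le m^{1-3\eta}$. The components are independent copies of
$$
x\mapsto c_0x+{c_0^2\over\log m}\sum_{l=0}^J\sum_{i\in\ZZ}2^{-l\alpha}\zeta_{li}\,\varphi(2^lx-i),
$$
where the $\zeta_{li}$ are independent with a common $C^\infty$ density supported on $[-1,1]$. The sum at each level $l$ has bounded H\"older norm of order $\alpha$. For a small constant $c_0$ we therefore have $f_j\in\Hcal^\alpha$ and $c_0/2\le f_j'\le2c_0$. Also, $f_j$ is a polynomial of bounded degree on each interval $[i/K,(i+1)/K]$.

For the link, fix a nonzero $C^\infty$ function $0\le\psi\le1$ supported in $(0,1)$, and an integer $L$ with $(L-1)\eta\ge d+1$. With $s(b)$ the sum of the binary digits of $b$, set
$$
\Psi(u)=\sum_{b=0}^{2^L-1}(-1)^{s(b)}\psi(2^Lu-b),\qquad
G(u)=\sum_{a\in\ZZ}\sigma_a\Psi(u-a),\qquad g(u)=\epsilon G(mu).
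$$
Here the $\sigma_a$ are independent Rademacher variables and $\epsilon=c_1m^{-\gamma}$. For a small constant $c_1\le1$ we have $g\in\Hcal^\gamma$. The function $G^2$ is periodic with positive mean and $f_1'$ is bounded above and below. Thus
\begin{equation}
\label{eq:size}
\EE f(x)=0,\qquad c\epsilon^2\le\|f\|^2\le\epsilon^2.
\end{equation}
From now on a tilde on $f$, $f_j$, $h$, $G$ or $\sigma_a$ denotes an independent draw from the prior.

\paragraph{Step 2. Two indices are nearly unrelated at frequency $m$.}
Let $\Omega=\{\omega:m^{1-\eta}\le|\omega|\le m^{1+\eta}\}$ and
$$
\mu(\omega,\omega')=\int_{[0,1]^d}e^{\ii\omega h(x)-\ii\omega'\tilde h(x)}dx,\qquad
\Gamma^2=\int_\Omega\int_\Omega|\mu(\omega,\omega')|^2d\omega\,d\omega'.
$$
We show that for every integer $1\le p\le m^\eta$,
\begin{equation}
\label{eq:Gamma}
(\EE\Gamma^{2p})^{1/(2p)}\le m^{1-d_*+C\eta}.
\end{equation}

Write $\Phi_j=\omega f_j-\omega'\tilde f_j$. By additivity,
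$$
\mu=\prod_{j=1}^d\sum_{i=0}^{K-1}A_{ji},\qquad A_{ji}=\int_{i/K}^{(i+1)/K}e^{\ii\Phi_j(x)}dx.
$$
Split each sum according to $i$ modulo 5, and consider one of the resulting $5^d$ products. Condition on everything except the coefficients $\zeta_{Ji}$ of each $f_j$ whose index $i$ lies in the chosen residue class. Each $A_{ji}$ in the product is then a fixed function of $(\omega,\omega')$ times
$$
\exp(\ii\omega c_0^2K^{-\alpha}\zeta_{Ji}/\log m),
$$
and these phase factors are independent. On $\Omega$ we have $|\omega|K^{-\alpha}\ge m^{2\eta}$, so the mean of a phase factor is smaller than any power of $1/m$. Centering the factors therefore changes the product by at most $m^{-d}$ in $L_2(\Omega^2)$, and leaves factors of modulus at most 2.

For independent centered vectors $Z_i$ in a Hilbert space, symmetrization and the Kahane--Khintchine inequality give
$$
\EE\Big\|\sum_iZ_i\Big\|^{2p}\le(Cp)^p\,\EE\Big(\sum_i\|Z_i\|^2\Big)^p;
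$$
see Ledoux and Talagrand (1991). We apply this for $j=1,\ldots,d$ in turn, each time in a direct sum of copies of $L_2(\Omega^2)$. The result is
\begin{equation}
\label{eq:square}
(\EE\Gamma^{2p})^{1/p}\le(Cp)^d\bigg[\EE\Big(\int_\Omega\int_\Omega\prod_j\sum_i|A_{ji}|^2\Big)^p\bigg]^{1/p}+Cm^{-2d}.
\end{equation}

On $[i/K,(i+1)/K]$ the phase $\Phi_j$ is a polynomial of bounded degree. For $\lambda>0$, the set where $|\Phi_j'|>\lambda$ is thus a union of boundedly many intervals on which $\Phi_j'$ is monotone. Integration by parts on these intervals gives
$$
|A_{ji}|\le\big|\{x\in[i/K,(i+1)/K]:|\Phi_j'(x)|\le\lambda\}\big|+C_1/\lambda
$$
with $C_1\ge1$. Take $\lambda=2C_1/|A_{ji}|$, which is at least $K$. The set on the right then has measure at least $|A_{ji}|/2$, and $K+|\Phi_j'|\le2\lambda$ on it. Hence
$$
\sum_i|A_{ji}|^2\le C\int_0^1{dx\over K+|\Phi_j'(x)|}.
$$
By (\ref{eq:square}) and Minkowski's inequality, (\ref{eq:Gamma}) will follow if, for each fixed $\omega\in\Omega$,
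\begin{equation}
\label{eq:U}
\EE\Big(\int_{[0,1]^d}u(x)dx\Big)^p\le\big(m^{1-2d_*+C\eta}\big)^p,\qquad
u(x)=\int_\Omega\prod_j{1\over K+|\Phi_j'(x_j)|}\,d\omega'.
\end{equation}

The left side of (\ref{eq:U}) is the integral of $\EE[u(x^1)\cdots u(x^p)]$ over $p$ points. Let $x=x^p$, and let $s_j$ be the distance from $x_j$ to $\{x^1_j,\ldots,x^{p-1}_j\}$, with $s_j=1$ if $p=1$.

Suppose that $s_j>5/K$. Choose $l\le J$ with $5\cdot2^{-l}<s_j\le10\cdot2^{-l}$, and $i$ with $2^lx_j-i\in[2,3]$. The coefficient $\zeta_{li}$ of $f_j$ does not affect $u(x^1),\ldots,u(x^{p-1})$. It enters $\Phi_j'(x_j)$ linearly, with slope $\omega c_0^22^{l(1-\alpha)}/\log m$. Averaging over this coefficient bounds the $j$th factor of $u(x)$, uniformly in $\omega'$, by
\begin{equation}
\label{eq:factor}
m^{-1+C\eta}\,(s_j\vee N^{-1})^{1-\alpha}.
\end{equation}
If $s_j\le5/K$, the factor is at most $1/K$. This is again bounded by (\ref{eq:factor}), because $K\le N$ and $m\le Cm^{3\eta}K^\alpha$.

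We use (\ref{eq:factor}) for all coordinates except one, $j_0$, at which $s_j$ is smallest. That factor is instead integrated over $\omega'$, which gives at most $C\log m$ since $\tilde f_{j_0}'\ge c_0/2$. The averaged coefficients belong to different components and are independent. So the conditional expectation of $u(x)$, given all the other coefficients, is at most
$$
m^{1-d+C\eta}\prod_{j\ne j_0}(s_j\vee N^{-1})^{1-\alpha}\le m^{1-d+C\eta}\prod_{j=1}^d(s_j\vee N^{-1})^{-r},\qquad r={(\alpha-1)(d-1)\over d}.
$$
The integral of $(s_j\vee N^{-1})^{-r}$ over $x_j$ is at most $Cp(1+N^{r-1})\log m$, and $N^{(r-1)d}=m^{d-1}N^{1-2d}$. Integrating out $x^p$ therefore contributes a factor of at most
$$
m^{C\eta}\big(m^{1-d}+N^{1-2d}\big),
$$
whatever the other points are. Induction on the number of points and (\ref{eq:dstar}) now give (\ref{eq:U}), and hence (\ref{eq:Gamma}).

\paragraph{Step 3. Likelihood ratios.}
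Given the design and $f$, the event $\max_i|Y_i|\le1/\epsilon$ has probability at least $1/2$. At the cost of a factor 2 in the risk, we may condition on it. The responses are then independent with densities $\pi(\cdot\,|\,G(mh(X_i)))$, where
$$
\pi(y\,|\,v)\propto e^{\epsilon vy-y^2/2}\,\II(|y|\le1/\epsilon),\qquad|v|\le1.
$$
Define
$$
\nu(y)=\int_0^1\pi(y\,|\,\Psi(u))du,\qquad\Lambda(v,y)={\pi(y\,|\,v)\over\nu(y)}-1.
$$
Since $|\epsilon vy|\le1$, we have $1+\Lambda\ge\theta$ with $\theta=e^{-4}$. The density $\nu$ is even, because $\Psi$ has equally many bumps of each sign.

Let $\Lambda_o$ and $\Lambda_e$ be the odd and even parts of $\Lambda$ in $v$. They are respectively odd and even in $y$ as well. The ratio $\pi(y|v)/\pi(y|0)$ is $e^{\epsilon vy}$ divided by an even function of $v$. That function is $1+O(\epsilon^2)$, and its derivatives are $O(\epsilon^2)$. Splitting the exponential into $\sinh$ and $\cosh$, we get for every $r\ge0$
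\begin{equation}
\label{eq:Lambda}
|\partial_v^r\Lambda_o|\le C_r\epsilon(1+|y|),\qquad|\partial_v^r\Lambda_e|\le C_r\epsilon^2(1+y^2).
\end{equation}

Consider
$$
\chi=\int\!\!\int\Lambda\big(G(mh(x)),y\big)\,\Lambda\big(\tilde G(m\tilde h(x)),y\big)\,\nu(y)\,dy\,dx.
$$
By parity in $y$, $\chi=\chi_e+\chi_o$, where the two terms are formed from $\Lambda_e$ and $\Lambda_o$. We bound both by the inversion formula, valid for real, smooth, compactly supported $F_1,F_2$:
\begin{equation}
\label{eq:inversion}
\int F_1(h(x))F_2(\tilde h(x))dx={1\over4\pi^2}\int\!\!\int\hat F_1(\omega)\overline{\hat F_2(\omega')}\,\mu(\omega,\omega')\,d\omega\,d\omega'.
\end{equation}

The function $u\mapsto\Lambda_e(G(mu),y)$ does not depend on the signs $\sigma_a$. It has period $1/m$ and, by the choice of $\nu$, mean zero. Multiply it by a fixed smooth cutoff equal to one on the range of $h$ and $\tilde h$, and call the product $F$. Then $\hat F$ is a sum of rapidly decaying bumps centered at the nonzero multiples of $2\pi m$, with rapidly decaying weights. By (\ref{eq:Lambda}), the $L_1$ and $L_2$ norms of $\hat F$ are at most $C\epsilon^2(1+y^2)$, and its $L_1$ norm outside $\Omega$ is at most $C\epsilon^2(1+y^2)m^{-d}$. Using $|\mu|\le1$ outside $\Omega^2$ and the Cauchy--Schwarz inequality inside, we obtain
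$$
|\chi_e|\le C\epsilon^4(\Gamma+m^{-d})\le C\epsilon^2(\Gamma/m+m^{-d}).
$$

For the odd part, $\Lambda_o(G(u),y)=\sum_a\sigma_a\Psi_y(u-a)$, where
$$
\Psi_y(u)=\sum_b(-1)^{s(b)}\Lambda_o(\psi(2^Lu-b),y).
$$
The Prouhet identity $\sum_b(-1)^{s(b)}z^b=\prod_{j<L}(1-z^{2^j})$ and (\ref{eq:Lambda}) imply
$$
|\hat\Psi_y(\omega)|\le C\epsilon(1+|y|)\min\{|\omega|^L,|\omega|^{-L}\}.
$$
By (\ref{eq:inversion}), $\chi_o=\int\sum_{a,a'}\sigma_a\tilde\sigma_{a'}W_{aa'}(y)\nu(y)dy$, where only $|a|,|a'|\le Cm$ contribute and
$$
W_{aa'}(y)={1\over(2\pi m)^2}\int\!\!\int e^{-\ii(a\omega-a'\omega')/m}\,\hat\Psi_y(\omega/m)\overline{\hat\Psi_y(\omega'/m)}\,\mu(\omega,\omega')\,d\omega\,d\omega'.
$$
The complement of $\Omega^2$ contributes at most $C\epsilon^2(1+y^2)m^{-(L-1)\eta}$ to each $W_{aa'}$. Cover $\Omega^2$ by $O(m^{2\eta})$ squares of side $2\pi m$, and apply Bessel's inequality on each. Altogether,
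$$
\Big(\sum_{a,a'}W_{aa'}(y)^2\Big)^{1/2}\le C\epsilon^2(1+y^2)\big(m^{\eta-1}\Gamma+m^{-d}\big).
$$
By Bonami's inequality, the $L_{2p}$ norm of a Rademacher chaos of order two is at most $2p$ times its $L_2$ norm. We apply this conditionally on $h,\tilde h$, integrate over $y$, and use (\ref{eq:Gamma}). Together with the bound on $\chi_e$, this gives
$$
(\EE\chi^{2p})^{1/(2p)}\le\epsilon^2m^{-d_*+C\eta}.
$$
Now $n\epsilon^2\le m^t$ and $t<d_*$. We can therefore fix $\eta$ so small that
\begin{equation}
\label{eq:chi}
n^p\,\EE|\chi|^p\le m^{-2\eta p},\qquad1\le p\le D:=\lfloor m^\eta\rfloor.
\end{equation}

\paragraph{Step 4. From correlations to risk.}
Fix the design. In this step, norms and inner products of functions of the responses refer to $\nu^{\otimes n}$. Put
$$
L_S=\prod_{i\in S}\Lambda\big(G(mh(X_i)),y_i\big),\qquad a_p=\sum_{|S|=p}\|\EE_fL_S\|^2,
$$
where $\EE_f$ is the expectation over the prior. Averaging over the design gives $\EE a_p={n\choose p}\EE\chi^p$. By (\ref{eq:chi}) and Markov's inequality, the design satisfies
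\begin{equation}
\label{eq:design}
\sum_{p=1}^D\theta^{-p}(D^pa_p)^{1/2}\le1/2
\end{equation}
with probability $1-o(1)$. Fix such a design and a point $x$.

Let $T$ be the value at $x$ of an estimator of degree at most $D$. Let $T=\sum_{|S|\le D}T_S$ be its Hoeffding decomposition under $\nu^{\otimes n}$, and put $q_S=\theta^{|S|}T_S$ and $q=\sum_Sq_S$. Since $1+\Lambda\ge\theta$, the responses can be generated as follows. Draw $Z_i$ from $\nu$, independently of $f$. Set $Y_i=Z_i$ with probability $\theta$, and otherwise draw $Y_i$ from the remaining part of its law. A function $v$ of one response with $\int v\,\nu=0$ then satisfies
$$
\EE[v(Y_i)\,|\,Z_i,f]=\theta v(Z_i)+\langle v,L_{\{i\}}\rangle.
$$
Applying this in each variable and averaging over $f$, we get
$$
\EE[T\,|\,Z]=q+\sum_{p=1}^D\theta^{-p}\sum_S\ \sum_{|U|=p,\,U\cap S=\emptyset}\langle q_{S\cup U},\EE_fL_U\rangle,
$$
where the inner product is taken in the variables indexed by $U$. For fixed $p$, the terms with different $S$ are orthogonal. By the Cauchy--Schwarz inequality, the double sum over $S$ and $U$ has squared norm at most
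$$
a_p\sum_{S,U}\|q_{S\cup U}\|^2\le a_pD^p\|q\|^2.
$$
Jensen's inequality and (\ref{eq:design}) now yield $\EE T^2\ge\|q\|^2/4$.

On the other hand, $\EE[Tf(x)]=\sum_S\theta^{-|S|}\langle q_S,\EE_f[f(x)L_S]\rangle$. Therefore
$$
\EE(T-f(x))^2\ge\EE f(x)^2-4\sum_{|S|\le D}\theta^{-2|S|}\big\|\EE_f[f(x)L_S]\big\|^2.
$$
The term $S=\emptyset$ vanishes by (\ref{eq:size}). The sum is nonnegative. Integrated over $x$ and averaged over all designs, it equals
$$
\sum_{p=1}^D\theta^{-2p}{n\choose p}\EE\Big[\chi^p\int f(x)\tilde f(x)dx\Big],
$$
which is $o(\epsilon^2)$ by (\ref{eq:chi}). In view of (\ref{eq:size}), the Bayes risk is at least $c\epsilon^2$, which is of order $n^{-2\gamma/(2\gamma+t)}$. This proves Theorem \ref{th:lower} with $\kappa=\eta/(2\gamma+t)$.

\subsection{Upper bounds}

Let $m$ be a power of four within a constant factor of $n^{1/(2\gamma+t)}$, and now put $\epsilon=m^{-\gamma}$. It suffices to obtain risk $\lesssim\epsilon^2+m^t/n$. The final estimate is truncated to $[-B,B]$, so events of probability $O(1/n)$ can be ignored.

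Let $Q\in[n,2n)$ be a power of two. Round the data down to multiples of $1/Q$ and clip the responses at $\pm n$. This changes the regression function by $O(1/n)$, which is less than every approximation error below, and we continue to call it $f$. All functions now live on a grid of $Q^d$ points with the uniform distribution.

We split the sample into $O(\log^2n)$ batches of equal size $n'$. A batch defines a function $Z$ through $\langle Z,u\rangle=\sum_iY_iu(X_i)/n'$. It has mean $f$ and covariance operator at most $C/n'$ times the identity. For a linear operator $T$, assumed symmetric in the second bound, and an independent batch $Z'$, it follows that
\begin{equation}
\label{eq:var}
\EE\|T(Z-f)\|^2\lesssim{\|T\|_{\HS}^2\over n},\qquad
{\rm Var}\langle Z,TZ'\rangle\lesssim{\|Tf\|^2\over n}+{\|T\|_{\HS}^2\over n^2}.
\end{equation}
Suppose that a list of $n^C$ functions $u$, or symmetric operators $T$, has been determined from earlier batches. Taking medians over $O(\log n)$ fresh batches, we can then estimate
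\begin{equation}
\label{eq:median}
\langle f,u\rangle\ \hbox{ within }\ \tau\|u\|,\qquad
\langle f,Tf\rangle\ \hbox{ within }\ \tau\|Tf\|+\tau^2\|T\|_{\HS},
\end{equation}
simultaneously over the list, with probability at least $1-n^{-2}$. Here $\tau\lesssim n^{-1/2}$ is known.

\paragraph{Step 1. The estimator.}
We use two settings of the parameters:
$$
{\rm(I)}\quad k=1,\ \delta=\epsilon;\qquad\qquad{\rm(II)}\quad k=\lceil\gamma\rceil,\ \delta=1/m.
$$
Let $N$ be the smallest power of two with $N^{-\alpha}\le\delta$, and let $R=m/N\ge1$. A {\it cell} is a dyadic cube of side $1/N$. A {\it candidate} for a cell is a function $P=\sum_jP_j(x_j)$ in which each $P_j$ has degree less than $\alpha$, and has coefficients in $\delta\ZZ\cap[-B-1,B+1]$ when expanded at the left endpoint of its side. There are at most $n^C$ candidates. The {\it true} candidate is formed from the rounded Taylor polynomials of the $f_j$. It satisfies $|f_j-P_j|_s\le C\min\{1,\delta N^s\}$.

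In setting (I), let $V_{c,P}$ consist of the functions $u\circ P$ on the cell $c$, where $u$ is piecewise polynomial of degree less than $\alpha$ with knots $\ZZ/m$. In setting (II), let $V_{c,P}$ be the space (\ref{eq:V}). In both cases $\dim V_{c,P}\lesssim R$, and for the true candidate $V_{c,P}$ approximates $f$ on $c$ with uniform error $\lesssim\epsilon$. In (I) this holds because $g$ is Lipschitz and $\delta=\epsilon$. In (II) it is Lemma \ref{le:approx}. The {\it pilot} $\hat f_{c,P}$ is the orthogonal projection of one batch $Z$ onto $V_{c,P}$.

Next we form comparisons between cells. Divide the coordinates into $k$ groups, each of size at least $a=\lfloor d/k\rfloor$. Write $x=(x^{(1)},\ldots,x^{(k)})$ and $c=c_1\times\cdots\times c_k$ accordingly. A candidate assigns to each point of $c_s$ the label
$$
\lambda_s(x^{(s)})=\sum_{j\ {\rm in\ group}\ s}\lfloor P_j(x_j)/\delta\rfloor.
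$$
Take a second cell $c'$ with a candidate $P'$ and labels $\lambda_s'$. For each $s$, take a dyadic interval $I_s$ of labels all of which occur in both $c_s$ and $c_s'$. For $S\subset\{1,\ldots,k\}$, let $(c_S,P_S)$ agree with $(c',P')$ in the groups belonging to $S$ and with $(c,P)$ in the others.

Suppose that $x\in c$ has $\lambda_s(x^{(s)})\in I_s$ for all $s$. For each $s$, independently, draw a uniform point of $c_s'$ having the same label as $x^{(s)}$. Let $x^S\in c_S$ be the result of substituting these points in the groups $s\in S$. Define $(M_S\phi)(x)=\EE\phi(x^S)$ for such $x$, and $(M_S\phi)(x)=0$ for all other $x$. The {\it atoms} of $c$ are the functions
\begin{equation}
\label{eq:atom}
u=\sum_{S\subset\{1,\ldots,k\}}(-1)^{|S|}M_S\hat f_{c_S,P_S},
\end{equation}
for all choices of $P,c',P',I_1,\ldots,I_k$, together with all differences of two pilots of $c$.

There are at most $n^C$ atoms. Let $\hat m(u)$ be the estimate of $\langle f,u\rangle$ from (\ref{eq:median}), and define the polyhedron
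$$
\Ccal_c=\big\{\phi\ {\rm on}\ c:\ |\langle\phi,u\rangle-\hat m(u)|\le\tau\|u\|\ \hbox{ for all atoms $u$ of $c$}\big\}.
$$
On the cell $c$, our estimate is the point of $\Ccal_c$ nearest to the set of pilots:
\begin{equation}
\label{eq:est}
(\hat\phi_c,\hat P)\in\mathop{\rm argmin}_{\phi\in\Ccal_c,\ P}\|\phi-\hat f_{c,P}\|.
\end{equation}
We set $\hat\phi_c=0$ if $\Ccal_c$ is empty. Rounding the tolerances $\tau\|u\|$ up to powers of two affects only constants. Problem (\ref{eq:est}) is then a polynomial number of convex quadratic programs with rational data of polynomial size, so it is solvable in polynomial time (Kozlov, Tarasov and Khachiyan, 1980).

\paragraph{Step 2. An oracle inequality.}
Work on the event in (\ref{eq:median}), on which the restriction $f_c$ of $f$ to $c$ lies in $\Ccal_c$. Then $|\langle\hat\phi_c-f_c,u\rangle|\le2\tau\|u\|$ for every atom.

Let $P$ be the true candidate, let $e_c=\hat f_{c,P}-f_c$, and let $u_0=\hat f_{c,\hat P}-\hat f_{c,P}$, which is an atom. By (\ref{eq:est}), $\|\hat f_{c,\hat P}-\hat\phi_c\|\le\|e_c\|$. Hence
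$$
\|u_0\|^2=\langle\hat f_{c,\hat P}-\hat\phi_c,u_0\rangle+\langle\hat\phi_c-f_c,u_0\rangle-\langle e_c,u_0\rangle\le2(\|e_c\|+\tau)\|u_0\|.
$$
Since $\hat\phi_c$ is the projection of $\hat f_{c,\hat P}$ onto a convex set containing $f_c$,
$$
\|\hat\phi_c-f_c\|^2\le\langle u_0+e_c,\hat\phi_c-f_c\rangle.
$$
For any weights $\beta_u\ge0$ on the atoms, write $e_c=\sum_u\beta_uu+r_c$. Substituting this in the last display, we obtain
\begin{equation}
\label{eq:oracle}
\|\hat\phi_c-f_c\|^2\le\|r_c\|^2+4\tau\sum_u\beta_u\|u\|+8\tau(\|e_c\|+\tau).
\end{equation}
The error of the pilot now enters through $\tau\|e_c\|$ instead of $\|e_c\|^2$. This is what repl```latex
aces $R$ by $\sqrt R$, provided that $e_c$ is close to a short combination of small atoms.

\paragraph{Step 3. Cancelling the noise of the pilot.}
In this step all candidates are the true ones. Let $\Pi_c$ be the projection onto the corresponding space on $c$. Then $e_c=(\Pi_cf-f_c)+\Pi_c(Z-f)$, where
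\begin{equation}
\label{eq:pilot}
\|\Pi_cf-f_c\|^2\lesssim\epsilon^2N^{-d},\qquad\EE\|\Pi_c(Z-f)\|^2\lesssim R/n.
\end{equation}

Two points of group $s$ with the same label make contributions to $h$ that differ by at most $C\delta$. By additivity, $h(x^S)=h(x)+\sum_{s\in S}t_s$ with $|t_s|\le C\delta$. So $\sum_S(-1)^{|S|}f(x^S)$ is a mixed difference of $g$ of order $k$, and such a difference annihilates polynomials of degree less than $k$. It is therefore at most $C\delta$ in setting (I), and at most $C\delta^\gamma$ in setting (II). In both cases,
\begin{equation}
\label{eq:diff}
\Big|\sum_S(-1)^{|S|}M_Sf\Big|\le C\epsilon.
\end{equation}

For each factor $c_s$ of a cell, Lemma \ref{le:level} divides the labels into $\lesssim1$ dyadic intervals, which we call its {\it pieces}. The {\it type} of a piece $I$ is the pair $(I,\lfloor\log_2\min_Iw\rfloor)$. The {\it partners} of $(c_s,I)$ are the factors $c_s'$ in the same group, $c_s$ included, that have a piece of the same type. Let $K(c_s,I)$ be their number. Level sets with the same label in $I$ have comparable sizes in $c_s$ and in any partner. By Jensen's inequality, the operators $M_S$ built from partners have norm at most $C$.

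For each tuple ${\bf I}=(I_1,\ldots,I_k)$ of pieces of $c$, average the atoms (\ref{eq:atom}) over all tuples of partners. Let $\sum_u\beta_uu$ be the sum of these averages over ${\bf I}$. Then $\sum_u\beta_u\lesssim1$, and by (\ref{eq:pilot}) and (\ref{eq:diff}) each atom involved has
$$
\EE\|u\|\lesssim\epsilon N^{-d/2}+\sqrt{R/n}.
$$
The same bound holds for $\EE\|e_c\|$. Summed over the $N^d$ cells, the last two terms of (\ref{eq:oracle}) therefore have expectation
\begin{equation}
\label{eq:l1}
\lesssim{\epsilon N^{d/2}\over\sqrt n}+{N^d\sqrt R\over n}\le\epsilon^2+{2N^d\sqrt R\over n}.
\end{equation}

It remains to bound $r_c$. The tuples ${\bf I}$ partition $c$, so the terms with $S=\emptyset$ add up to the pilot of $c$. By (\ref{eq:diff}),
$$
r_c=-\sum_{\bf I}\sum_{S\ne\emptyset}(-1)^{|S|}\mathop{\rm ave}_{\rm partners}M_Se_{c_S}+O(\epsilon),
$$
where the last term is bounded pointwise on $c$. By (\ref{eq:pilot}), the nonrandom part of $r_c$ has squared norm $\lesssim\epsilon^2N^{-d}$.

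For given $({\bf I},S)$, the random part is $T(Z-f)$, where $T$ is the average of $M_S\Pi_{c_S}$ over $\prod_{s\in S}K(c_s,I_s)$ distinct cells $c_S$. These operators act on disjoint sets, so they are orthogonal in the Hilbert--Schmidt inner product. For any $s\in S$ we thus have
$$
\|T\|_{\HS}^2\le{C\max{\rm rank}(M_S\Pi_{c_S})\over K(c_s,I_s)}.
$$
The weights $1/K(c_s,I_s)$ add up to one over the pieces of any given type. We now sum over cells and pieces.

\begin{enumerate}
\item[(I)] On the points with labels in $I$, the candidate ranges over an interval of length at most $\delta(|I|+d)$. The rank is therefore at most $C(1+m\delta|I|)$. The number of types that occur is $\lesssim N^d$. All labels lie in $[-C/\delta,C/\delta]$, so $\delta|I|$ sums to $\lesssim1$ over the types. Hence $\sum\|T\|_{\HS}^2\lesssim N^d+m$.
\item[(II)] The rank is $\lesssim R$, and there are $\lesssim1/\delta=m$ types in group $s$. There are $\lesssim N^{d-a}$ choices of factors and pieces in the other groups. Hence $\sum\|T\|_{\HS}^2\lesssim N^{d-a}mR$.
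\end{enumerate}
Combining these bounds with (\ref{eq:var}), (\ref{eq:oracle}) and (\ref{eq:l1}), we get
\begin{equation}
\label{eq:risk}
\EE\|\hat f-f\|^2\lesssim\epsilon^2+{N^d\sqrt R\over n}+{1\over n}\times
\begin{cases}m&\hbox{in setting (I)},\\ N^{d-a}mR&\hbox{in setting (II)}.\end{cases}
\end{equation}
Note that $N^d\sqrt R=m^{1/2}N^{d-1/2}$. In setting (I), $N$ is of order $m^{\gamma/\alpha}$, which proves (a). In setting (II), $N$ is of order $m^{1/\alpha}$, and $N^{d-a}mR\le CN^d\sqrt R$ as soon as $a\ge(3\alpha-1)/2$. This proves (b).

\paragraph{Step 4. The exponent $d/2$.}
For (c) we may assume $\alpha=2$. We use setting (II), so that $N=R=\sqrt m$. The first task is to learn a space $W$ of functions of $(x_1,x_2)$ such that, with probability $1-O(1/n)$,
\begin{equation}
\label{eq:W}
\dim W\lesssim N^3,\qquad\|f-\Pi_Wf\|^2\lesssim\epsilon^2+m^{d/2}/n.
\end{equation}
Here and below, a projection acts only on the variables on which its space is defined.

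Consider one of the pairs $(x_1,x_2)$ and $(x_3,x_4)$. For $0\le j\le\log_2N$, divide its unit square into {\it blocks} of side $2^{-j}$, and divide each block into squares of side $\ell=2^j/m$. For a block $b$ and a slope $v\in2^{-j}\ZZ^2\cap[-B-1,B+1]^2$, let $W_{b,v}$ be the direct sum, over the squares of $b$, of the bivariate spaces (\ref{eq:V}) with $P(x)=\langle v,x\rangle$. Then $\dim W_{b,v}\lesssim m^2/8^j$. Choosing one slope in each block gives a {\it space of level} $j$, whose dimension is $\lesssim m^2/2^j$.

Let $v_b$ be the rounded gradient of $h$, in the two variables concerned, at a corner of $b$. It is within $C2^{-j}=C/(m\ell)$ of the gradient throughout $b$, and $\ell^2\le1/m$. On each square, and for every value of the other variables, Lemma \ref{le:approx} applies once additive constants are absorbed in the link. So $W_{b,v_b}$ approximates $f$ on $b$ with uniform error $\lesssim\epsilon$. At level 0 the slope $v=0$ does so as well.

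Let $U$ be the tensor product, over $x_5,\ldots,x_d$, of the spaces of piecewise linear functions with knots $\ZZ/m$. Then $\dim U\le Cm^{d-4}$, and $\|f-\Pi_Uf\|\le C\epsilon$ because $f$ has smoothness $\gamma\le2$. Start with spaces $W_1,W_2$ of level 0 and slope 0 for the two pairs, so that
$$
\mathcal E:=\|f-\Pi_{W_1}\Pi_{W_2}\Pi_Uf\|^2\lesssim\epsilon^2.
$$
We raise the two levels by one, alternately, using fresh batches each time.

Suppose that $W_1$ is to be replaced by a space of level $j$, while $W_2$ has level at least $j-1$. Put $\Pi'=\Pi_{W_2}\Pi_U$, let $\Pi_{b,v}$ be the projection onto $W_{b,v}$, and let
$$
\Lcal_b(v)=\|(\II_b-\Pi_{b,v})\Pi'f\|^2.
$$
We have $\Lcal_b(v)-\Lcal_b(v')=\langle f,Tf\rangle$ for the symmetric operator $T=(\Pi_{b,v'}-\Pi_{b,v})\Pi'$, and
$$
\|Tf\|\le\sqrt{\Lcal_b(v)}+\sqrt{\Lcal_b(v')},\qquad\|T\|_{\HS}^2\lesssim{m^2\over8^j}\cdot{m^{d-2}\over2^j}={m^d\over16^j}.
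$$
Since $4^j\le m$, (\ref{eq:median}) provides estimates $\hat D(v,v')$ of these differences with errors at most
$$
{\Lcal_b(v)+\Lcal_b(v')\over2}+\rho,\qquad{\rm where}\ \rho\lesssim{m^{d/2}\over4^jn}.
$$
Choose $\hat v_b$ to minimize $\max_{v'}\hat D(v,v')$ over $v$. Then
$$
{1\over2}\Lcal_b(\hat v_b)-{3\over2}\Lcal_b(v_b)-\rho\le\hat D(\hat v_b,v_b)\le\max_{v'}\hat D(v_b,v')\le{3\over2}\Lcal_b(v_b)+\rho.
$$
Summing over the $4^j$ blocks gives $\sum_b\Lcal_b(\hat v_b)\lesssim\epsilon^2+m^{d/2}/n$.

The new value of $\mathcal E$ is $\|f-\Pi'f\|^2+\sum_b\Lcal_b(\hat v_b)$, and the first term is at most the old value of $\mathcal E$. The errors of the $O(\log n)$ rounds therefore only add up. The final $W=W_1$ has level $\log_2N$, and it satisfies (\ref{eq:W}).

Finally, condition on $W$ and carry out Steps 1--3 on fresh batches. Cells, labels and groups now refer to the $d-2$ variables $x_3,\ldots,x_d$, and $W\otimes V_{c,P}$ takes the place of $V_{c,P}$. For fixed $(x_1,x_2)$, the function $f$ has the form (\ref{eq:model}) with a translated link, so the uniform approximation bound and (\ref{eq:diff}) remain valid. The projection $\Pi_W$ commutes with the operators $M_S$ and with the projections onto $V_{c,P}$. All pilots and atoms lie in its range, so $\langle f,u\rangle=\langle\Pi_Wf,u\rangle$ for every atom.

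The proof of (\ref{eq:risk}) thus applies with target $\Pi_Wf$, with $d-2$ in place of $d$, and with $R\dim W\lesssim N^4$ in place of $R$. Together with (\ref{eq:W}), it gives
$$
\EE\|\hat f-f\|^2\lesssim\epsilon^2+{m^{d/2}+N^{d-2}\cdot N^2+N^{d-2-a}\cdot m\cdot N^4\over n}.
$$
Here $a=\lfloor(d-2)/\lceil\gamma\rceil\rfloor\ge4$ and $m=N^2$, so the numerator is at most $3m^{d/2}$. This proves (c) and completes the proof of Theorem \ref{th:upper}.

\section*{Appendix A -- Proof of Lemma \ref{le:approx}}

Since $|\Delta_j|\le C/m$, Taylor's formula gives, on $c$,
$$
g\circ h=\sum_{r_1+\cdots+r_d<\gamma}g^{(r)}(P)\prod_{j=1}^d{\Delta_j^{r_j}\over r_j!}+O(m^{-\gamma}),\qquad r=r_1+\cdots+r_d.
$$
It suffices to approximate one term. Expand each univariate factor $u$ as $\sum_{l\ge0}u^{[l]}$, where $u^{[l]}\in\Scal_l$ is the difference between its piecewise Taylor approximations on the meshes $\ell2^{-l}$ and $\ell2^{1-l}$, and $u^{[0]}$ is the approximation on the mesh $\ell$.

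The factor $u=g^{(r)}$ has smoothness $\gamma-r>0$. Thus $|u^{[0]}|\le C$, and $|u^{[l]}|\le C(\ell2^{-l})^{\gamma-r}$ for $l\ge1$.

Now let $u=\Delta_j^{r_j}$. By hypothesis, $\Delta_j$ has bounded H\"older norm of order $\alpha$, and so does $m\Delta_j$ after its interval is rescaled to unit length. Both properties pass to powers. Hence
$$
|u^{[l]}|\le Cm^{-r_j}2^{-l\alpha}\quad(l\ge0),\qquad|u^{[l]}|\le C(\ell2^{-l})^\alpha\quad(l\ge1).
$$

Multiply out the $d+1$ series, and write $L=l_0+\cdots+l_d$, where $l_0$ is the level of $g^{(r)}$. The products with $L\le\log_2(m\ell)$ belong to $V(c,P)$. Any other product has $L\ge1$, and it is bounded by
$$
Cm^{-r}(\ell2^{-L})^{\gamma-r}\quad{\rm if}\ l_0\ge1,\qquad\qquad C(\ell2^{-L})^\alpha\quad{\rm if}\ l_0=0.
$$
There are at most $(L+1)^d$ products for each $L$. The sum over $L>\log_2(m\ell)$ is therefore $\lesssim m^{-\gamma}+m^{-\alpha}\le2m^{-\gamma}$.

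\section*{Appendix B -- Proof of Lemma \ref{le:level}}

Call a sequence {\it simple} if it is bounded above and below by constant multiples of a sum of $\lesssim1$ terms, each a positive number times the indicator of an interval of integers.

First let $a=1$. Cut $J_1$ at the points where $|P_1'|$ crosses one of the values $2^i\delta$, $i\ge0$. This gives $O(\log n)$ subintervals. On a subinterval where $|P_1'|\le\delta$, the label takes at most two values. On any other subinterval, $P_1$ is monotone and $s\le|P_1'|\le2s$ for some $s\le C$. There, every label except the first and the last is taken on an interval of length between $\delta/(2s)$ and $\delta/s$. As $Q\delta\to\infty$, each such interval contains between $Q\delta/(4s)$ and $2Q\delta/s$ grid points. Treating the exceptional labels as intervals of one integer, we see that $w$ is simple.

For general $a$, the sequence $w$ is the convolution of $a$ simple sequences. A convolution $W$ of $a$ indicators of intervals is log-concave, and takes integer values at most $n^C$. It is within a factor 2 of $\sum_{i\ge0}2^i\II(W\ge2^i)$, and each set $\{W\ge2^i\}$ is an interval. So $W$ is simple, and hence so is $w$.

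A simple sequence is comparable to a step function with $\lesssim1$ steps. Each step on which $w$ is positive has length at most $C/\delta$, and is a disjoint union of $O(\log n)$ dyadic intervals. These intervals have the required property.

\end{document}
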